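# Near-Optimal Tolerant Property Testers for Pattern Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a pattern of length $m$, a text of length $n$, and thresholds $k'<k$, a *tolerant tester* must tell whether the pattern occurs with at most $k'$ mismatches or has more than $k$ mismatches at every position. Jin and Kociumaka [FOCS 2025] determined the time and query complexity for $k'=0$, up to logarithmic factors. For $k'>0$, their non-adaptive tester loses a factor $n^{O(k'/k)}$, and their adaptive tester does not apply.

We give adaptive and non-adaptive testers with near-optimal query complexity for all $n,m,k$ and every gap $k/k'\ge 1+\epsilon$. For $n=m+\Theta(m)$, they run in time $\tilde O(n/\sqrt k+k^{(1+k'/k)/2})$, where $\tilde O$ hides factors polynomial in $\log n$ and $1/\epsilon$. Thus, for $k\le n^{2/3}$, gap $1+\epsilon$ is as cheap as exact testing. For general parameters, the time exceeds the query complexity by at most $\tilde O(W)$, where $W=\min(k,n-m+1)\cdot n/m$. This term cannot be improved polynomially in any polynomial regime of the parameters, unless CNF-SAT with unrestricted clause width has an algorithm exponentially faster than exhaustive search. Both testers can also report the occurrences.

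## 1 Introduction

Let $P\in\Sigma^m$ be a pattern and $T\in\Sigma^n$ a text. There are $\Delta=n-m+1$ *shifts* $i\in[0..\Delta)$ at which $P$ can be aligned with $T$. Write $d_i=\mathsf{HD}(P,T[i..i+m))$ for the Hamming distance at shift $i$, and let $\mathsf{Occ}_k=\{i:d_i\le k\}$. Computing $\min_i d_i$ requires linear time, but the following gap version can be solved much faster.

> **Problem 1.1 (Tolerant Property Testing for Pattern Matching).**
>
> **Input:** Random access to $P$ and $T$, and integers $0\le k'<k<m$.
>
> **Output:** Yes if $\mathsf{Occ}_{k'}\ne\emptyset$, and No if $\mathsf{Occ}_k=\emptyset$. Either answer is allowed in the remaining case.

Chan, Golan, Kociumaka, Kopelowitz, and Porat [CGKKP20] gave the first sublinear-time solutions for worst-case inputs. Random inputs had been studied earlier [AHIK13]. Recent algorithms that approximate all the distances $d_i$ [FKN26, Uzn26] read the entire input.

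Jin and Kociumaka [JK25] settled the case $k'=0$. To state their result, define
$$\kappa=\min(k,\Delta),\qquad Q_{\rm na}=\frac{\sqrt{\kappa nm}}{k}+\frac nk,\qquad Q_{\rm ad}=\sqrt{\frac{m\Delta}{k}}+\frac nk .$$

**Theorem 1.2 ([JK25]).** *For $k'=0$, Problem 1.1 can be solved non-adaptively in $\tilde O(Q_{\rm na})$ time and adaptively in $\tilde O(Q_{\rm ad})$ time. If $k>4\ln(5n)$, then $\Omega(Q_{\rm na})$ and $\Omega(Q_{\rm ad})$ queries, respectively, are necessary. For general $k'$, there is a non-adaptive algorithm with running time $\tilde O(Q_{\rm na})\cdot n^{O(k'/k)}$.*

The lower bounds carry over to every $k'$. The last upper bound misses them by a polynomial factor at every constant gap, and it is not sublinear for small gaps. The first two open questions of [JK25] can be summarized as follows.

> *Can the adaptive tester be made tolerant? Can the bounds of [CGKKP20] be improved for gaps close to $1$?*

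We answer both positively. Throughout, $\rho=k'/k\le1-\epsilon$, the notation $\tilde O(\cdot)$ hides factors polynomial in $\log n$ and $1/\epsilon$, and
$$W=\kappa\cdot\frac nm,\qquad Z=\min(\kappa,\sqrt W).$$
The letter $Q$ means $Q_{\rm na}$ for non-adaptive algorithms and $Q_{\rm ad}$ for adaptive ones.

**Theorem 1.3.** *In both models, Problem 1.1 can be solved, correctly with high probability, with $\tilde O(Q)$ queries and in time*
$$\tilde O\big(Q+W/Z^{1-\rho}\big)\ \le\ \tilde O(Q+W).$$
*For $n=O(m)$, the time is $\tilde O(Q+\kappa^{(1+\rho)/2})$.*

Up to logarithmic factors, which we do not optimize, this contains all upper bounds of Theorem 1.2. It is unconditionally optimal in a wide range.

**Corollary 1.4.** *In both models, Problem 1.1 can be solved in $\tilde O(Q)$ time if any of the following holds:*

1. *$k'=O(k/\log n)$;*
2. *$k\le\sqrt m$, or $\Delta=O(m/k)$;*
3. *$n=m+\Theta(m)$ and $k\le n^{2/(2+\rho)}$, which includes all $k\le n^{2/3}$.*

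The third open question of [JK25] asks for the time complexity at gap $1+\epsilon$, and it suggests looking for conditional lower bounds. In view of Theorem 1.3, it becomes:

> *Is the additive term $W$ necessary?*

**Theorem 1.5.** *Fix $\alpha\in(0,1]$, $\beta>0$, and $\delta\in(0,1)$. Suppose that Problem 1.1 can be solved with probability $2/3$ in time $W^{1-\delta}\epsilon^{-O(1)}$ on instances with $k=\Theta(m^\alpha)$ and $\Delta=\Theta(m^\beta)$. Then CNF-SAT with $\nu$ variables and $\mu$ clauses of any width can be solved in randomized time $2^{(1-\delta/2)\nu}\operatorname{poly}(\nu,\mu)$.*

We call the hypothesis that no such CNF-SAT algorithm exists *CNF-SETH*. The unrestricted width matters. The recent refutation of ETH (see, e.g., [Ring26]) also refutes fixed-width SETH, but it is not known to extend to unrestricted width; see the discussion in [KPSXZ26].

Under CNF-SETH, Theorems 1.2, 1.3, and 1.5 show that the optimal time with polynomial dependence on $1/\epsilon$ is $(Q+W)^{1\pm o(1)}$. This holds in both models and in every polynomial regime. For $n=2m$, the bound is $n/\sqrt k+k$, so the problem is easiest at $k=n^{2/3}$.

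| Gap $k/k'$ | Previous time | This work |
|---|---|---|
| large constant $c$ | $(n/\sqrt k)\cdot n^{O(1/c)}$ [JK25] | $n/\sqrt k+k^{1/2+1/(2c)}$ |
| about $2$ | $(n^{4/5}+n/k^{1/4})\cdot n^{o(1)}$ [CGKKP20] | $n/\sqrt k+k^{3/4}$ |
| $1+\epsilon$, small constant $\epsilon$ | $n/k^{\epsilon^{1/3+o(1)}}$ [CGKKP20] | $n/\sqrt k+k^{1-\epsilon^{1/3+o(1)}}$ |

*Table 1. Running times for $n=2m$, without logarithmic factors. The last row uses Theorem 1.7. Its two bounds meet at $k=\Theta(n)$.*

**Extensions.** Our testers can list the occurrences. In the adaptive model, this was open even for $k'=0$.

**Theorem 1.6.** *In both models, a set $A$ with $\mathsf{Occ}_{k'}\subseteq A\subseteq\mathsf{Occ}_k$ can be computed with $\tilde O(Q)$ queries, either in time $\tilde O(Q+W/Z^{1-\rho}+Z^\rho|\mathsf{Occ}_k|)$ or in time $\tilde O(Q+W+|\mathsf{Occ}_k|)$. Correctness and the time bounds hold with high probability.*

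In the decision version, all the time beyond $\tilde O(Q)$ is spent on near-neighbor search.

**Theorem 1.7.** *In both models, Problem 1.1 reduces in $\tilde O(Q)$ time to $O(\log n)$ instances of the following task. The input consists of $\tilde O(Z)$ red and $\tilde O(W/Z)$ blue points in $\{0,1\}^{\tilde O(1)}$, and radii with $r_1/r_2\le\rho+o(\epsilon)$. For each blue point, one must distinguish having a red point within distance $r_1$ from having none within distance $r_2$.*

For $t$ points and a small constant $\epsilon$, Alman, Chan, and Williams [ACW16] solve this task in time $\tilde O(t^{2-\Omega(\epsilon^{1/3}/\log(1/\epsilon))})$. For $n=O(m)$, this gives total time $\tilde O(Q+\kappa^{1-\Omega(\epsilon^{1/3}/\log(1/\epsilon))})$.

**Open Questions.** The hard instances in Theorem 1.5 have $\epsilon=o(1)$. We do not determine the time complexity at a fixed constant gap when the second term of Theorem 1.3 dominates. An almost-linear algorithm for the task in Theorem 1.7 would settle this case. Our lower bound also uses a polynomial-size alphabet, and we have not tried to reduce it.

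**Paper Organization.** Section 2 outlines the ideas, and Section 3 collects the tools. Section 4 reduces dictionary matching with few mismatches to near-neighbor search. Sections 5 and 6 give the non-adaptive and adaptive algorithms. Section 7 proves Theorem 1.5.

## 2 Technical Overview

### 2.1 Non-Adaptive Tester

Suppose that $n=2m$. Following [CGKKP20], we sample a few residue classes modulo a random number of magnitude $k$. We write each shift as $u+v$, with $u$ moving the pattern and $v$ moving the text. This yields $\tilde O(\sqrt k)$ subsequences of $P$ (*keys*) and $\tilde O(\sqrt k)$ subsequences of $T$ (*hosts*). Each shift aligns a key with a window of a host.

The combinatorial lemma of [JK25] covers enough mismatches of every shift by two translates of one small set. In [JK25], a factor $2$ is lost because the translates may occupy the same residues. We count the sampled mismatches themselves and use the lemma only to bound second moments. This avoids the loss and scales the threshold down to $\tilde O(1)$.

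The hosts have $\tilde O(n/\sqrt k)$ windows in total, which is too many for near-neighbor search. We replace *all windows of a host* by $\tilde O(1)$ points. First, we choose anchors as in the algorithm of [CKPR21] for longest common substrings with mismatches. Then, we encode each window by its few differences from a reference string. The references come from heavy paths in tries, an idea that goes back to [CGL04]. This encoding changes only $\tilde O(1)$ times as the window slides.

### 2.2 Adaptive Tester

For $\Delta\ll m$, we cut the pattern into blocks of length roughly $\Delta$, as in [JK25]. Their tester eliminates a shift after seeing one mismatch, which a tolerant tester cannot do. Instead, we select $\tilde O(1)$ weighted blocks that approximate *all* distances $d_i$ at once. We use sensitivity sampling [LS10], which requires a bound on how much each block can contribute to any shift.

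The bound comes from additive structure. If $i=x_1-x_2+x_3$, then every mismatch of shift $i$ lies near a mismatch of $x_1$, $x_2$, or $x_3$. Uznański [Uzn26] also uses sums of low-distance shifts, in a near-linear-time algorithm. We find, in sublinear time, $O(\log n)$ shifts of distance $O(K\log n)$ whose short alternating sums cover $\mathsf{Occ}_K$. Their mismatches bound the contributions of the blocks.

Finding these shifts requires a tester with threshold $\Theta(K\log n)$, which in turn requires such sets only at larger scales. Hence we can proceed from large $K$ to small $K$, in the spirit of iterative row sampling [LMP13].

### 2.3 Lower Bound

The digits of a shift encode a truth assignment, with some slack to absorb carries. Each clause has a gadget that produces matches only when the clause is satisfied. Clauses of width $q$ give $1/\epsilon=\mu\cdot2^{O(q)}$, and Schuler's width reduction [Sch05] lets us take $q=O(\log\mu)$.

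## 3 Preliminaries

We use the word RAM and a polynomially bounded integer alphabet. Logarithms are binary. We assume that $n$ is large and, since $k'\le k-1$, that $\epsilon\ge1/n$. High probability means $1-n^{-c}$ for an arbitrarily large constant $c$, and $C$ denotes a sufficiently large constant. Fix
$$\theta=\epsilon/(C_0\log^2n)$$
for a sufficiently large constant $C_0$. Note that $1/\theta=\tilde O(1)$.

We compare strings by Karp–Rabin fingerprints and assume that no collision occurs, which holds with high probability. Random subsets of an interval are generated in time near-linear in their size. A preprocessing step that exceeds its stated bounds is aborted and counted as a failure.

The definitions give $W\le2\Delta$ and
$$\sqrt\kappa\le Z\le \frac WZ=\max\Big(\sqrt W,\frac nm\Big)=O(Q_{\rm ad}),\qquad \frac WZ\cdot\frac mk=\Theta(Q_{\rm na}),\qquad Q_{\rm ad}=O(Q_{\rm na}).\tag{1}$$
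Corollary 1.4 follows from Theorem 1.3 and (1). In its three cases we have, respectively, $Z^\rho=O(1)$, $W=O(n/k)$, and $k^{(1+\rho)/2}\le n/\sqrt k$.

We use two standard facts. First, for $x\ge2$, a uniformly random prime in $[x,2x]$ divides a fixed nonzero integer of magnitude $n^{O(1)}$ with probability $O(\log n/x)$. Second, a sum $\Xi$ of independent nonnegative variables $\xi_j$ satisfies, for $t>0$,
$$\Pr[\Xi\le\mathbf E\Xi-t]\le\exp\Big(-t^2\Big/\Big(2\sum\nolimits_j\mathbf E\xi_j^2\Big)\Big).\tag{2}$$
This follows from the exponential moment method and the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$.

Let $\mathsf{MM}(X,Y)$ be the set of positions at which $X$ and $Y$ differ.

**Lemma 3.1 ([JK25, Corollary 4.7]).** *For every string $S$ and positive integers $L\le|S|$ and $h$, there is a set $M\subseteq[0..|S|)$ of size $O(\frac{|S|}{L}h\log^4|S|)$ with the following property. For all $x,y\in[0..|S|-L]$, the set $E=\mathsf{MM}(S[x..x+L),S[y..y+L))$ satisfies*
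$$|E\cap((M-x)\cup(M-y))|\ge\min(h,|E|).$$

## 4 Dictionary Lemma

A *dictionary* with parameters $\ell$ and $\sigma$ consists of *keys*, which are strings of length $\ell$, and *hosts*, which are strings with lengths in $[\ell..3\ell]$. A *window* is a length-$\ell$ fragment of a host starting at a multiple of $\sigma$. A *pair* consists of a key and a window, and its distance is their Hamming distance.

A *point* consists of a short *tag* and a vector indexed by $\mathbb Z$, all but $\tilde O(1)$ of whose entries equal a special symbol $\bot$.

**Lemma 4.1.** *Let $\tau=\tilde O(1)$ be a positive integer, and let $\tau_1\le\tau$. Given a dictionary of total length $t\le n^{O(1)}$, in $\tilde O(t)$ time one can construct, with high probability, $\tilde O(1)$ points for each key and each host, and an implicit list of pairs for each host, such that:*

1. *Every listed pair has distance at most $\tau_1$ and is listed $\tilde O(1)$ times. Each list can be enumerated with constant delay.*
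2. *A key point and a host point with equal tags determine a pair formed by that key and a window of that host. We say that they **represent** this pair. Its distance equals the Hamming distance of their vectors.*
3. *Each fixed pair of distance at most $\tau_1$ is listed or represented with probability $1-O(\theta)$.*

*Proof.* **Anchors.** Let $w=\lfloor\ell/(4(\tau+1))\rfloor$. If $w=0$, then $\ell=\tilde O(1)$, and we call every position an *anchor* and leave the lists empty. Otherwise, each string $S$ of the dictionary gets two kinds of anchors.

- Mark each distinct length-$3w$ substring of the dictionary independently with probability $\min(1,\ln(1/\theta)/w)$. The starting positions of marked substrings are anchors. Their expected number in $S$ is $\tilde O(1)$. If their number exceeds $1/\theta$ times its expectation, discard them from $S$.
- Consider each fragment $S[jw..(j+2)w)$ whose shortest period is at most $w$. Extend it with that period to a two-way infinite string, called a *background* of $S$. A *deviation* is a position where $S$ differs from the background. The $\tau+1$ deviations nearest to the fragment on each side, or all of them if there are fewer, are anchors.

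Each string has $O(\tau)$ backgrounds and $\tilde O(1)$ anchors. They can be found in $\tilde O(\ell)$ time.

**Lists.** For every key or window, and every background of its string, record two values: the fingerprint of the background over the range of the key or window, and the number of deviations in that range. Sliding-window updates compute all records in $\tilde O(t)$ time.

List a pair whenever it has two records with equal fingerprints and at most $\tau_1$ deviations in total. By the triangle inequality, its distance is at most $\tau_1$. After sorting the key records, the partners of each window record form a range, which we find by binary search. This proves Item 1.

**Claim.** *A fixed pair of distance at most $\tau_1$ is listed or aligns two anchors, with probability at least $1-3\theta$.*

This is clear for $w=0$. Otherwise, the key and the window agree on an aligned fragment $F$ of length $4w$. If the $w+1$ length-$3w$ substrings of $F$ are distinct, then one of them is marked with probability at least $1-\theta$. Each of the two strings discards its anchors with probability at most $\theta$, so the claim holds.

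If two of these substrings coincide, then $F$ contains a fragment $F'$ of length $3w$ with a period at most $w$. In both the key and the host, $F'$ contains a fragment of the form $S[jw..(j+2)w)$. By the periodicity lemma of Fine and Wilf, the two resulting backgrounds both extend $F'$ and coincide under the alignment. If no aligned position is a deviation in both strings, then the distance of the pair is the total number of its deviations, so the pair is listed.

Otherwise, take a common deviation with no other common deviation between it and $F'$. Every deviation in between is a mismatch, so there are at most $\tau$ of them. Hence the chosen position is an anchor in both strings. This proves the claim.

**Reference strings.** An anchor $x$ of $S$ has a *right arm* $S[x..|S|)$ and a *left arm*, the reverse of $S[0..x)$. We process the two sides separately.

Select each depth in $[0..3\ell)$ independently with probability $\theta/\tau$. Replace the characters of all arms at unselected depths by a blank, and build the trie of the results. Decompose the trie into heavy paths, so that each arm meets $O(\log n)$ of them. For each heavy path, choose an arm ending at its leaf, and call that arm, without blanks, the *leader* of the path.

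Let $\tau'=C\tau\theta^{-1}\log n$. With high probability, any two prefixes of arms that end at the same trie node are at distance at most $\tau'$. In particular, a prefix ending on a heavy path differs from the corresponding prefix of the leader in at most $\tau'$ positions.

**Points.** Consider an anchor $x$ of $S$ and an offset $y\in[0..\ell)$ for which $S[x-y..x-y+\ell)$ exists. This fragment consists of a prefix of the left arm and a prefix of the right arm. Let $\pi$ and $\pi'$ be the heavy paths on which these prefixes end. For $j\in[-y..\ell-y)$, set $\phi[j]=S[x+j]$ if this character differs from the corresponding character of the leader. Set all other entries of $\phi$ to $\bot$. We call $(\pi,\pi',\phi)$ the *description* of $(S,x,y)$.

Fix $S$ and $x$, and let $y$ increase. The path $\pi$ changes $O(\log n)$ times. While $\pi$ stays fixed, the left half of $\phi$ only gains entries, and it gains at most $\tau'$. The right half behaves symmetrically. Hence the valid offsets can be partitioned into $\tilde O(1)$ dyadic intervals on which the description is constant. We find these intervals in $\tilde O(\ell)$ time by comparing each arm with its $O(\log n)$ leaders.

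For a host anchor $x$ and each such interval $D$, create a point with tag $(\pi,\pi',D,x\bmod\sigma)$ and vector $\phi$. For a key anchor $y$, the only valid offset is $y$ itself. Create a point with tag $(\pi,\pi',D,y\bmod\sigma)$ and vector $\phi$ for each dyadic interval $D\ni y$ of length at most $\ell$.

If two such tags agree, then $y\in D$ and $\sigma$ divides $x-y$. Thus the host has a window starting at $x-y$. This window and the key are encoded against the same leaders over the same range, so their vectors differ exactly at their mismatches. This proves Item 2.

Finally, suppose that a pair with at most $\tau$ mismatches aligns two anchors. With probability at least $1-\theta$, none of its mismatches lies at a selected depth. Then both descriptions have the same $\pi$ and $\pi'$, and the pair is represented. Together with the claim, this proves Item 3. ∎

We move the points to a Hamming cube using the embedding of [KOR00]. From now on, let
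$$\tau_1=(\rho+6\theta)\tau,\qquad\tau_2=(1-7\theta)\tau,$$
so that $\tau_1<\tau_2$.

**Lemma 4.2.** *In $\tilde O(1)$ time per point, one can map $n^{O(1)}$ points into $\{0,1\}^{\tilde O(1)}$ so that the following holds with high probability, for radii with $r_1/r_2\le\rho+20\theta$. Points with equal tags and distance at most $\tau_1$ are mapped to distance at most $r_1$. Points with different tags or distance above $\tau_2$ are mapped to distance above $r_2$.*

*Proof.* To generate one coordinate, select each vector index with probability $\theta/\tau$. Then assign an independent random bit to each distinct combination of a tag and a vector restricted to the selected indices. Only indices carrying an entry other than $\bot$ need to be examined.

Points with different tags get different bits with probability $\frac12$. For equal tags and distance $d$, the probability is $\frac12(1-(1-\theta/\tau)^d)$. This is at most $\frac\theta2(\rho+6\theta)$ for $d\le\tau_1$ and at least $\frac\theta2(1-8\theta)$ for $d>\tau_2$. With $t=\lceil C\theta^{-4}\log n\rceil$ coordinates, Hoeffding's inequality gives the lemma for $r_1=\frac{\theta t}2(\rho+7\theta)$ and $r_2=\frac{\theta t}2(1-9\theta)$. ∎

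## 5 Non-Adaptive Algorithm

We describe the algorithm for weighted blocks, so that Section 6 can reuse it. The non-adaptive tester needs only one block.

Let $a=\lfloor\theta\kappa\rfloor$. For a positive integer $N$, let $L=\lfloor(m-a)/N\rfloor$, and define the *blocks* $J_b=[a+bL..a+(b+1)L)$ for $b\in[0..N)$. We require that either $N=1$, or both $N\le\theta k$ and $L\ge\Delta$. Whenever $N=1$ or $N\le\theta k$, we have
$$m-2\theta k\le NL\le m,\qquad\text{so that}\qquad L\ge m/(2N).\tag{3}$$

A *split* is a pair of integers $(u,v)$ with $u\in[0..a]$, $v\ge0$, and $u+v<\Delta$. For a split, define
$$d_b(u,v)=|\{j\in J_b:P[j-u]\ne T[j+v]\}|.$$
By (3),
$$d_{u+v}-2\theta k\le\sum_b d_b(u,v)\le d_{u+v}.\tag{4}$$

**Definition 5.1.** A *frame* for threshold $k$ consists of a number $N$ as above and a list of $g=\tilde O(1)$ *entries* $(b,h)$, with $b\in[0..N)$ and $k/N\le h\le\tilde O(k)$. For every split, the quantity $D(u,v)=\sum_{(b,h)}d_b(u,v)/h$ must satisfy
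$$|D(u,v)-d_{u+v}/k|\le5\theta\max(1,d_{u+v}/k).$$

By (4), taking $N=1$ and the single entry $(0,k)$ gives a frame. We call it *trivial*.

Let $\Delta'=\min(\Delta,m)$, and note that $\kappa\le\Delta'\le2L$. Cover $[0..\Delta)$ by $\lceil\Delta/\Delta'\rceil=O(n/m)$ possibly overlapping subintervals of length $\Delta'$, called *pieces*. Finally, let
$$Q_N=Q_{\rm na}\cdot\sqrt{\min(1,k/(N\kappa))},$$
so that $Q_1=Q_{\rm na}$.

**Lemma 5.2.** *Given a frame, one can non-adaptively construct, in $\tilde O(Q_N)$ time, an integer $\tau=\tilde O(1)$ and a dictionary with $\tilde O(Z)$ keys in total and $\tilde O(\kappa/Z)$ hosts per piece. Keys $X_u$ and windows $Y_v$ carry integer labels. For each piece $I$, the pairs involving its hosts satisfy the following.*

1. *Every pair has $u+v\in I$, and every $i\in I$ arises from between one and eight pairs.*
2. *With probability $1-O(\theta)$, all pairs satisfy $\mathsf{HD}(X_u,Y_v)\ge\tau(\min(1,d_{u+v}/k)-6\theta)$.*
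3. *For each fixed $i\in I$ with $d_i\le(1-5\theta)k$, with probability $1-O(\theta)$ some pair with $u+v=i$ satisfies $\mathsf{HD}(X_u,Y_v)\le\tau(d_i/k+6\theta)$.*

*Proof.* **Moduli.** Let $h_0=k/N\ge1$ and $\hat q=2\lceil\min(k,L)/h_0\rceil$. Draw independent uniformly random primes $p\in[2h_0,4h_0]$ and $q\in[\hat q,2\hat q]$, and let $\omega=pq$. Since $h_0\le\min(k,2L)$, we have
$$\kappa\le\omega=\Theta(\min(k,L)),\qquad q=O(L/p)=O(m/k).$$

**Labels.** Let $\lambda=\min(p,\kappa)$, and set
$$z_0=\Big\lceil\tfrac\theta2Z\sqrt{\lambda/\kappa}\Big\rceil,\qquad z_1=\Big\lceil\tfrac\theta2\sqrt{\kappa/\lambda}\Big\rceil,\qquad U=[0..z_0)+p\cdot[0..z_1).$$
If $\lambda=\kappa$, then $z_1=1$. Otherwise $p<\kappa$, so $N>1$, $n\le2m$, and $Z\le\sqrt{2\kappa}$. In both cases, $z_0\le\lambda$ and $z_1\le q$. Moreover, $z_0-1$ and $p(z_1-1)$ are at most $\theta\kappa/2$, so $u^*=\max U$ is at most $a$. By (1), $|U|=z_0z_1=\tilde\Theta(Z)$.

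Let $v^*=\Delta'-1-u^*$, which is at least $u^*$. Define
$$V_0=\{v\in\mathbb Z:\ z_0\mid(v\bmod p),\ \ z_1\mid(\lfloor v/p\rfloor\bmod q)\},\qquad V=(V_0\cup(v^*-V_0))\cap[0..v^*].$$
By rounding down the two digits, every $i\in[0..v^*]$ can be written as $u+v$ with $u\in U$ and $v\in V_0\cap[0..i]$. Since $U=u^*-U$, reflection covers all $i\in[u^*..\Delta')$. Thus $U+V=[0..\Delta')$.

An integer has at most four representations in $U+V_0$, since there are at most two choices for each digit of $u$. Hence it has at most eight in $U+V$. We label the keys by $U$, and the windows of a piece $I$ by $\min I+V$. This gives Item 1.

Since $\min(p,\Delta')=O(\lambda)$ and $\min(\omega,\Delta')=O(\kappa)$, we also have
$$|V\bmod p|=O\Big(\frac{\lambda}{z_0}\Big),\qquad|V\bmod\omega|=O\Big(\frac\lambda{z_0}\Big(1+\frac{\kappa}{pz_1}\Big)\Big)=O\Big(\frac{\kappa}{z_0z_1}\Big)=\tilde O\Big(\frac\kappa Z\Big).\tag{5}$$

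**Strings.** We use parameters $\eta\le1/4$ and $s$, fixed below, with $1/\eta,s=\tilde O(1)$. For each frame entry $(b,h)$, draw $s$ independent *probes*. A probe picks a uniformly random class modulo $p$ in $\mathbb Z_\omega$ and keeps each of its $q$ elements independently with probability $\eta p/h\le1$. It *samples* an integer $j$ if $j\bmod\omega$ was kept.

Cut each interval $[t\omega..(t+1)\omega)$, for $t\ge0$, into two *cells* at the point $t\omega+(L\bmod\omega)$. The first cell may be empty. Then $[0..L)$ is the union of the first $2\lfloor L/\omega\rfloor+1$ cells.

The key $X_u$ has one symbol for each of these cells and each of the $gs$ probes, ordered first by cell. For a probe of entry $(b,h)$, this symbol is the sequence of characters $P[\min J_b+j-u]$ over all sampled $j$ in the cell. We store the sequence as a fingerprint in which the character at $j$ has exponent $j\bmod\omega$. The string $Y_v$ is defined in the same way from the characters $T[\min J_b+j+v]$.

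Let $\ell=gs(2\lfloor L/\omega\rfloor+1)$ and $\sigma=2gs$. Within a piece, the labels in one class modulo $\omega$ form a progression $v,v+\omega,\dots,v+t\omega$ with $t\le2L/\omega$. Continuing $Y_v$ for $2t$ more cells gives a host of length at most $3\ell$. Its windows are exactly $Y_v,\dots,Y_{v+t\omega}$. By (5), there are $\tilde O(\kappa/Z)$ hosts per piece.

**Running time.** Fix a piece, a probe, one of the two cell types, and a class of labels modulo $p$. The corresponding host symbols are distinct entries of a single convolution. Its inputs are a vector of length $q$ and $O(L/p)$ characters of $T$ spaced $p$ apart, padded with zeros outside $T$. The FFT computes it in $\tilde O(m/k)$ time. The same applies to the keys, whose labels occupy $z_0$ classes. By (1) and (5), the total time is
$$\tilde O\Big(\Big(z_0+\frac nm\cdot\frac\lambda{z_0}\Big)\frac mk\Big)=\tilde O\Big(\Big(Z+\frac WZ\Big)\sqrt{\frac\lambda\kappa}\cdot\frac mk\Big)=\tilde O(Q_N).$$
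The positions read depend only on the frame and the random choices.

**Good primes.** Fix a piece $I$. For an entry $(b,h)$, concatenate the fragment of $P$ on $J_b-[0..a]$ with the fragment of $T$ on $J_b+I$. The result has length $O(L)$. Apply Lemma 3.1 with length $L$ and threshold $\lceil h\rceil$. This gives a set $M$, independent of the primes, with
$$|M|=\tilde O(\min(h,L))\le\tilde O(\min(k,L)).$$

Let $c_t(M)$ count the ordered pairs in $M^2$ that are congruent modulo $t$. Then
$$\mathbf E\,c_p(M)\le|M|+\tilde O(|M|^2/h_0)=\tilde O(h^2/h_0),\qquad \mathbf E\,c_\omega(M)\le|M|+\tilde O\Big(\frac{|M|^2}{\min(k,L)}\Big)=\tilde O(h).$$
By Markov's inequality, for a sufficiently large $\Gamma=\tilde O(1)$, with probability at least $1-\theta$ all entries satisfy
$$c_p(M)\le\Gamma h^2/p,\qquad c_\omega(M)\le\Gamma h.\tag{6}$$
Fix such primes, and set
$$\eta=1/\lceil8g\Gamma/\theta\rceil,\qquad\tau=\lceil Cg\Gamma\theta^{-3}\log n\rceil,\qquad s=\tau/\eta.$$

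**Concentration.** Fix a pair $(u,v)$, and write $D=D(u,v)$. For an entry $(b,h)$, let $E\subseteq[0..L)$ be the set of mismatches counted by $d_b(u,v)$, taken relative to the start of the block. By Lemma 3.1, some $E'\subseteq E$ with $|E'|\ge\min(h,|E|)$ is covered by two translates of $M$. In particular, $c_t(E')\le4c_t(M)$ for every $t$.

For one probe, let $\xi$ count the cells containing a sampled element of $E'$. Each position is sampled with probability $\eta/h$. Consider two positions that are not congruent modulo $\omega$. They are both sampled with probability $\eta^2p/h^2$ if they are congruent modulo $p$, and with probability $0$ otherwise. Distinct positions of one cell are never congruent modulo $\omega$. Hence inclusion–exclusion and (6) give
$$\frac{\eta|E'|}h-4\Gamma\eta^2\le\mathbf E\xi\le\frac{\eta|E'|}h,\qquad\mathbf E\xi^2\le4\Gamma\eta+4\Gamma\eta^2\le8\Gamma\eta.$$

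Let $\Xi$ be the sum of $\xi$ over all $gs$ probes. Then $\mathsf{HD}(X_u,Y_v)\ge\Xi$, the second moments sum to at most $8g\Gamma\tau$, and
$$\tau(\min(1,D)-\theta/2)\le\mathbf E\Xi\le\tau D.$$
By (2), $\Xi\ge\tau(\min(1,D)-\theta)$ with high probability. A union bound over the pairs and Definition 5.1 give Item 2.

For Item 3, take any pair with $u+v=i$. Then $D\le d_i/k+5\theta\le1$, so $E'=E$ for every entry, and $\mathsf{HD}(X_u,Y_v)=\Xi$. By Chebyshev's inequality, $\Xi>\tau(D+\theta)$ has probability at most $8g\Gamma/(\theta^2\tau)\le\theta$. ∎

**Proposition 5.3.** *Suppose that a procedure returns a frame with $N$ blocks, correctly with probability at least $0.999$. Then, apart from the cost of $O(\log n)$ calls to this procedure, Theorems 1.3, 1.6, and 1.7 hold with $Q_N+W/Z$ in place of $Q$. All other queries are determined by the frames and random choices.*

*Proof.* An *execution* obtains a frame and applies Lemmas 5.2, 4.1, and 4.2. Color the images of the key points red and those of the host points blue. There are $\tilde O(Z)$ red points, and $\tilde O(\kappa/Z)$ blue points per piece.

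The execution then runs a separate *search* for each piece $I$. The search outputs $u+v$ for every listed pair of the piece. It also looks for red–blue pairs within distance $r_2$ and outputs the shifts they represent. It must find every red–blue pair within distance $r_1$.

The three lemmas give two guarantees, each with probability at least $0.99$.

- (a) All listed pairs of $I$, and all its red–blue pairs within distance $r_2$, correspond to shifts in $\mathsf{Occ}_k$. Indeed, their dictionary distance is at most $\tau_2<(1-6\theta)\tau$. In this case, there are $\tilde O(|\mathsf{Occ}_k\cap I|)$ such pairs.
- (b) A fixed shift in $\mathsf{Occ}_{k'}\cap I$ is output.

**Searching.** Comparing all red–blue pairs takes $\tilde O(\kappa)$ time per piece, and $\tilde O(W)$ in total.

Alternatively, we use bit sampling [IM98]. Let $R=\tilde O(Z)$, with $R\ge2$, bound the number of red points. A hash table keeps each coordinate with probability $1-R^{-1/r_2}$, so points at distance $d$ collide with probability $R^{-d/r_2}$. Build $\lceil CR^{r_1/r_2}\log n\rceil=\tilde O(Z^\rho)$ tables of the red points. This takes $\tilde O(Z^{1+\rho})\le\tilde O(W/Z^{1-\rho})$ time.

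For each blue point, check all colliding red points. With high probability, this finds all pairs within distance $r_1$. In each table, a blue point collides in expectation with at most one red point beyond distance $r_2$. So a search takes $\tilde O(Z^\rho\kappa/Z)$ expected time, plus $\tilde O(Z^\rho)$ time per pair in (a). In the decision version, the search stops at its first output, and the second term disappears.

**Amplification.** Make $C\log n$ independent executions. Call an execution *good* for $I$ if (a) holds and its search spends at most $100$ times the expected time on pairs beyond distance $r_2$. This has probability at least $0.98$. By Chernoff bounds, with high probability the following holds for every piece $I$. At least $90\%$ of the executions are good, and each shift in $\mathsf{Occ}_{k'}\cap I$ would be output by at least $90\%$ of the complete searches.

For each piece, run the searches in lockstep until $90\%$ of them have finished. This happens within the time bound of a good search. Report the shifts output by at least half of all executions. A shift in $\mathsf{Occ}_{k'}$ receives at least $80\%$ of the votes, whereas a shift outside $\mathsf{Occ}_k$ receives at most $10\%$. In the decision version, answer Yes if, for some piece, at least half of the executions produced an output.

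Summing over the $O(n/m)$ pieces gives the time bounds. The decision version only needs to know which lists are nonempty and which blue points have a near red point. This gives Theorem 1.7. ∎

Applying Proposition 5.3 to the trivial frame and using (1) proves the non-adaptive parts of Theorems 1.3, 1.6, and 1.7.

## 6 Adaptive Algorithm

If $\Delta>m$, then $Q_{\rm na}=O(Q_{\rm ad})$, and the non-adaptive algorithm suffices. We therefore assume $\Delta\le m$, so there is just one piece. Our goal is to construct a frame with $Q_N=\tilde O(Q_{\rm ad})$.

Let $r=\lceil C\log^2n\rceil$. A set $\Lambda$ *generates* an integer $i$ if $i=x_1-x_2+x_3-\dots+x_t$ for some odd $t\le r$ and $x_1,\dots,x_t\in\Lambda$. The next lemma finds generators for a set without listing it. Its two-pass elimination resembles that of [BKW03].

**Lemma 6.1.** *Let $A=\bigcup_f(U_f+V_f)\subseteq[0..\Delta)$ be given by sets $U_f,V_f$ of total size $t$. In $\tilde O(t+\sqrt\Delta)$ time, one can find a set $\Lambda\subseteq A$ of size $O(\log n)$ that generates every element of $A$.*

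*Proof.* Discard the empty sumsets, and assume that $A\ne\emptyset$. Fix $u_f\in U_f$ and $v_f\in V_f$ for each $f$. Since
$$u+v=(u+v_f)-(u_f+v_f)+(u_f+v),$$
every element of $A$ is an alternating sum of three elements of $E=\bigcup_f((U_f+v_f)\cup(u_f+V_f))$. Here $E\subseteq A$ and $|E|\le t$. Fix $x_0\in E$. It suffices to select $O(\log n)$ elements of $E-x_0$ such that every element of $E-x_0$ is a signed sum of $O(\log^2n)$ selected elements. Then $\Lambda$ consists of $x_0$ and the selected elements translated back.

We use the following greedy procedure on a list in an abelian group. Scan the list, and keep an element unless it is a $\{-1,0,1\}$-combination of the elements already kept. Maintain a table of all such combinations, with one representation each. The kept elements have pairwise distinct subset sums.

First, run the procedure on $E-x_0$ modulo $G=\lceil\sqrt\Delta\rceil$. It keeps at most $\log G$ elements, and its table has size at most $G$. From each $y\in E-x_0$, subtract its combination, evaluated over the integers. The result is $Gy'$ for an integer $y'$ with $|y'|\le H=(1+\log G)\sqrt\Delta$.

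Second, run the procedure over $\mathbb Z$ on the numbers $y'$. If it keeps $d$ elements, then $2^d\le2dH+1$. Thus $d=O(\log n)$, and the table has size $\tilde O(\sqrt\Delta)$.

Select the elements $y$ kept in either pass. For each $y'$ kept in the second pass, $Gy'$ is a signed sum of $O(\log n)$ selected elements. Hence every $y\in E-x_0$ is a signed sum of $O(\log^2n)$ of them. ∎

**Definition 6.2.** Let $K^+=100K\lceil\log n\rceil$. A *$K$-basis* is a set $\Lambda_K\subseteq\mathsf{Occ}_{K^+}$ of size $O(\log n)$ that generates every element of $\mathsf{Occ}_K$.

**Lemma 6.3.** *Given $K$-bases for all powers of two $K\in[k..2m]$, one can construct, in $\tilde O(m/k)$ time and with high probability, a frame for threshold $k$ with $Q_N=\tilde O(Q_{\rm ad})$.*

*Proof.* Let $N=\lfloor\min(\theta k,m/(4r\Delta))\rfloor$. If $N<3$, then $k=\tilde O(1)$ or $n=\tilde O(\Delta)$. In both cases $Q_{\rm na}=\tilde O(Q_{\rm ad})$, and we return the trivial frame. Otherwise, (3) gives $L\ge2r\Delta$, and
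$$Q_N=O\Big(\frac mk\sqrt{k/N}\Big)=\tilde O\Big(\frac mk\sqrt{1+k\Delta/m}\Big)=\tilde O(Q_{\rm ad}).$$

**Block weights.** Call a block $b$ *inner* if $0<b<N-1$. For an inner block, let $J_b^+=J_{b-1}\cup J_b\cup J_{b+1}$. Write $M_x=\mathsf{MM}(P,T[x..x+m))$, and define
$$w_b=\frac1N+\sum_K\sum_{x\in\Lambda_K}\frac{|M_x\cap J_b^+|}{K}.$$
Since $|M_x|\le K^+$ for $x\in\Lambda_K$, we have $\sum_bw_b=O(\log^3n)$. We claim that every split and every inner block satisfy
$$d_b(u,v)\le2r\,w_b\max(k,d_{u+v}).\tag{7}$$

Let $i=u+v$, and let $K$ be the least power of two with $K\ge\max(k,d_i)$. Write $i=x_1-x_2+\dots+x_t$ with $t\le r$ and $x_e\in\Lambda_K$. For $j\in J_b-u$, consider the sequence of characters
$$P[j],\quad T[j+x_1],\quad P[j+x_1-x_2],\quad\dots,\quad T[j+i].$$
Its $e$-th pair of consecutive terms consists of $P[j+o_e]$ and $T[j+o_e+x_e]$, where $o_e$ is independent of $j$ and $|o_e|\le r\Delta$. As $u+r\Delta\le L$, we have $j+o_e\in J_b^+$. In particular, all these characters exist.

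If $P[j]\ne T[j+i]$, then two consecutive terms differ, so $j+o_e\in M_{x_e}$ for some $e$. Therefore $d_b(u,v)\le\sum_e|M_{x_e}\cap J_b^+|\le rKw_b$, which proves (7).

**Sampling blocks.** Perform $s=\lceil Cr\theta^{-2}\log n\rceil$ independent rounds. In each round, all the following choices are independent.

- Give each inner block a *ticket* with probability $1/N$.
- For each $K$, each $x\in\Lambda_K$, and each $j\in[0..m)$, test with probability $1/K$ whether $j\in M_x$. If the test finds a mismatch, give a ticket to every inner block with $j\in J_b^+$.

Block $b$ receives $sw_b$ tickets in expectation. With high probability, there are $\tilde O(1)$ tickets in total, and the time is $\tilde O(m/k)$.

For each block with a ticket, estimate $w_b$ as follows. For each $K$ and $x\in\Lambda_K$, sample $J_b^+$ at rate $\min(1,CN\theta^{-2}\log n/K)$, and rescale the number of mismatches found. Since $w_b\ge1/N$, each random term contributes at most $\theta^2w_b/(C\log n)$. By the Chernoff bound, the estimate satisfies $\hat w_b\in(1\pm\theta)w_b$ with high probability. This takes $\tilde O(LN/k)=\tilde O(m/k)$ time.

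The frame consists of $(0,k)$, $(N-1,k)$, and one entry $(b,ks\hat w_b)$ for each ticket of each block $b$. All second components lie between $k/N$ and $\tilde O(k)$.

**Accuracy.** Fix a split, and let $y=\max(1,d_{u+v}/k)$. First suppose that the entries use $w_b$ in place of $\hat w_b$. Then $\mathbf E\,D(u,v)=\sum_bd_b(u,v)/k$, which is within $2\theta$ of $d_{u+v}/k$ by (4).

Each independent choice issues at most three tickets. By (7), it contributes at most $6ry/s$ to $D(u,v)$. By the Chernoff bound, $D(u,v)$ is within $\theta y$ of its mean with high probability. Replacing $w_b$ by $\hat w_b$ changes it by at most $2\theta y$. The total error is at most $5\theta y$, and a union bound over the splits completes the proof. ∎

**Lemma 6.4.** *In $\tilde O(Q_{\rm ad})$ time, one can construct $K$-bases for all powers of two $K\in[k..2m]$, with success probability $1-O(\theta\log^2n)$.*

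*Proof.* Process $K$ in decreasing order. If $K^+\ge m$, then every shift belongs to $\mathsf{Occ}_{K^+}$. In this case, $0$ and the powers of two below $\Delta$ form a $K$-basis.

Otherwise, the bases for all powers of two in $[K^+..2m]$ are already known. Apply Lemmas 6.3 and 5.2 with $K^+$ in place of $k$. Since $Q_{\rm ad}$ decreases as the threshold grows, this produces a dictionary in $\tilde O(Q_{\rm ad})$ time.

Select each index in $[0..\ell)$ independently with probability $1-n^{-10/\tau}$. Using one convolution per string, compute the fingerprints of all keys and windows restricted to the selected indices. Let $U_f$ and $V_f$ contain the labels of the keys and windows with fingerprint $f$. A pair at distance $d$ contributes its shift to $A=\bigcup_f(U_f+V_f)$ with probability $n^{-10d/\tau}$.

By Item 2 of Lemma 5.2, with probability $1-O(\theta)$ all pairs with $d_{u+v}>K^+$ have distance at least $\tau/2$. Each of these at most $8n$ pairs then contributes with probability at most $n^{-5}$. Thus $A\subseteq\mathsf{Occ}_{K^+}$ with probability $1-O(\theta)$.

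By Item 3, with probability $1-O(\theta)$ a fixed $i\in\mathsf{Occ}_K$ has a pair at distance at most $\tau(K/K^++6\theta)\le\tau/(50\log n)$. This pair contributes with probability at least $2^{-1/5}$. Thus $\Pr[i\in A]\ge1/2$.

Repeat the construction of the dictionary and of $A$ independently $O(\log n)$ times. With probability $1-O(\theta\log n)$, the union of the resulting sets contains $\mathsf{Occ}_K$ and is contained in $\mathsf{Occ}_{K^+}$. Lemma 6.1 turns this union into a $K$-basis in time $\tilde O(Q_{\rm ad}+\sqrt\Delta)=\tilde O(Q_{\rm ad})$.

The parameters in Definition 6.2 are the same at every scale, so the hidden factors do not accumulate. Summing the times and failure probabilities over the $O(\log n)$ scales proves the lemma. ∎

*Proof of the adaptive parts of Theorems 1.3, 1.6, and 1.7.* Lemmas 6.4 and 6.3 construct a frame with $Q_N=\tilde O(Q_{\rm ad})$ in $\tilde O(Q_{\rm ad})$ time. They fail with probability $O(\theta\log^2n)$, which is at most $0.001$ for large $C_0$. Apply Proposition 5.3 and (1). ∎

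## 7 Conditional Lower Bound

In this section, we prove Theorem 1.5. Assume that the tester in its statement exists. We first handle formulas of a given width. Apart from the parameters of Problem 1.1, the notation below is local to this section.

**Lemma 7.1.** *Satisfiability of a formula with $\nu$ variables and $\mu$ clauses of width at most $q$ can be decided in randomized time $2^{(1-\delta/2)\nu}\operatorname{poly}(\nu,\mu,2^q)$.*

*Proof.* **Parameters.** Assume $\mu\ge2$ and $q\ge1$. Let $b=\lceil4/\delta\rceil$, $B=3\cdot2^b$, and $e=\min(\alpha,\beta)+\max(0,\beta-1)$. For a sufficiently large constant $c$, set
$$m=\Big\lceil2^{\nu/(e(1-\delta/2))}(\mu B^q)^c\Big\rceil,\qquad\Delta=\lceil m^\beta\rceil,\qquad k_0=\lfloor m^\alpha/3\rfloor.$$
Let $S=B^t$ be the largest power of $B$ not exceeding $\min(\Delta,k_0/(8\mu B^q))$, and set
$$A=\max(1,\lfloor\Delta/(2m)\rfloor),\qquad g=\lfloor k_0/(2\mu S)\rfloor,\qquad\ell=2g\mu S.$$
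Then $g\ge4B^q$, $k_0/2\le\ell\le k_0$, and $AS=\Omega(m^e/(\mu B^q))$. Also, $2^{bt}\ge S^{1-\delta/2}$ by the choice of $b$. For large $c$, it follows that $t\ge q$ and
$$2^{\lfloor\log A\rfloor+bt}\ge\tfrac12(AS)^{1-\delta/2}\ge2^\nu.$$

We can therefore read an assignment from every $(y,s)\in[0..A)\times[0..S)$. Up to $\lfloor\log A\rfloor$ variables are read from the low bits of $y$. For each base-$B$ digit $s_l$ of $s$, up to $b$ variables are read from the bits of $\lfloor s_l/3\rfloor$. Every assignment has a *proper* encoding, in which all digits of $s$ are congruent to $1$ modulo $3$.

**Clause gadgets.** For a clause $\gamma$, fix a set $D_\gamma$ of exactly $q$ digit positions that includes all digit positions holding its variables. Let $X_\gamma\subseteq[0..S)$ contain the numbers whose digits in $D_\gamma$ are zero, so $|X_\gamma|=S/B^q$.

Let $Y_{\gamma,y}$ contain each $h\in[0..S)$ for which there is an $h'\in[0..S)$ such that $(y,h')$ violates $\gamma$ and $(h_l-h'_l)\bmod B\in\{0,1\}$ for all $l\in D_\gamma$. Membership can be tested by trying $2^q$ possibilities.

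If $j\in X_\gamma$ and $h=(j+s)\bmod S$, then $h_l\equiv s_l$ or $h_l\equiv s_l+1\pmod B$ for every $l\in D_\gamma$, depending on the carry. This has two consequences.

- (i) If $(y,s)$ violates $\gamma$, then $(X_\gamma+s)\bmod S\subseteq Y_{\gamma,y}$. To see this, take $h'=s$.
- (ii) If $(y,s)$ is proper and satisfies $\gamma$, then $(X_\gamma+s)\bmod S$ is disjoint from $Y_{\gamma,y}$. Indeed, every eligible $h'$ has $|h'_l-s_l|\le1$ on $D_\gamma$, so it gives the variables of $\gamma$ the same values as $s$.

Create $g$ gadgets for each clause. Each gadget has its own *letter*, distinct from the auxiliary symbols $\mathtt0,\mathtt1,\mathtt2$. Its *pattern block* has length $2S$, with the letter at the positions in $X_\gamma$ and $\mathtt1$ elsewhere. Its *text block for $y$* has length $2S$, with the letter at the positions $h$ such that $h\bmod S\notin Y_{\gamma,y}$, and $\mathtt2$ elsewhere.

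**The instance.** The *pattern core* is the concatenation of all pattern blocks, without the last $S$ symbols. Its length is $\ell-S$, and it contains $F=g\mu S/B^q=\ell/(2B^q)$ letter occurrences. *Text core $y$* is the concatenation of the text blocks for $y$, in the same order. Its length is $\ell$.

The pattern consists of $\mathtt0^\ell$, the pattern core, and further zeros up to length $m$. As $m\ge3\ell$, there are at least $\ell$ zeros on each side of the core. The text has length $n=m+\Delta-1$. It contains text core $y$ at position $2my+\ell$ for each $y\in[0..A)$, and zeros elsewhere. Set
$$k'=\ell-F,\qquad k=k'+F/\mu-1.$$
Since $F/\mu\ge4S$ and $\mu\ge2$, we have $\ell/2\le k<\ell-S$. Thus $k=\Theta(m^\alpha)$ and $W=\Theta(m^e)$. Moreover, $1-k'/k\ge1/(4\mu B^q)$.

**Satisfiable formulas.** Let $(y,s)$ be a proper encoding of a satisfying assignment, and consider the shift $2my+s<\Delta$. The pattern core lies inside text core $y$. The pattern covers this text core and meets no other. By (ii), all $F$ letter occurrences of the pattern are matched. Hence the distance is $\ell-F=k'$.

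**Unsatisfiable formulas.** Consider any shift. If no letter is matched, then the whole pattern core mismatches, and the distance is at least $\ell-S>k$.

Otherwise, the pattern core overlaps some text core $y$, and so the pattern covers all of that core. Let $s$ be the starting position of the pattern core relative to it. A letter can match only within its own gadget. The assignment $(y,s\bmod S)$ violates some clause, and by (i) the $g$ gadgets of that clause produce no match in this text core. Hence at most $F-F/\mu$ of its $\ell$ symbols are matched, and the distance exceeds $k$.

**Running time.** We simulate the tester without constructing the strings. Each requested character can be computed in $\operatorname{poly}(\nu,\mu,2^q)$ time. The total time is
$$2^{\nu(1-\delta)/(1-\delta/2)}\operatorname{poly}(\nu,\mu,2^q)\le2^{(1-\delta/2)\nu}\operatorname{poly}(\nu,\mu,2^q).\qquad∎$$

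*Proof of Theorem 1.5.* We apply Schuler's width reduction [Sch05] with $q=\lceil2\log(2\mu)\rceil$. Assume that no clause repeats a variable. While some clause has more than $q$ literals, branch in two ways: either truncate it to its first $q$ literals, or set these $q$ literals to false. The formula is satisfiable if and only if some leaf formula is.

Each root-to-leaf path makes at most $\mu$ truncations. Hence at most $\binom{\mu+j}{j}\le(2\mu)^j$ leaves use exactly $j$ branches of the second kind. Each of these leaves has $\nu-jq$ variables.

Solve every leaf by Lemma 7.1, repeating it polynomially many times to reduce the error. Since $(1-\delta/2)q\ge\log(2\mu)$, the total time is
$$\sum_{j\le\nu/q}(2\mu)^j\,2^{(1-\delta/2)(\nu-jq)}\operatorname{poly}(\nu,\mu)\le2^{(1-\delta/2)\nu}\operatorname{poly}(\nu,\mu).\qquad∎$$
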